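\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumerate,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\def\R{\mathbb{R}}
\def\eps{\varepsilon}
\def\e{\mathbf{e}}

\title{Which Preferences Make Market Areas Unique?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lanzara and Santacesaria showed that, when a continuum of farmers with CES preferences chooses among finitely many cities, equilibrium market areas are unique on every geography. This paper finds all smooth preferences with interior demands for which this is true. With immobile labor, two conditions are together necessary and sufficient. One is a Marshall--Lerner condition. The other requires income to move the compensated and the uncompensated price elasticity of the urban good in a fixed nonnegative proportion. All homothetic preferences qualify, and so do some that obey Engel's law. If the second condition fails, as it does for non-homothetic CES preferences, three cities on the Euclidean plane can have arbitrarily many equilibria. We also give exact conditions for a growing city never to lose territory, and for uniqueness with mobile labor. In the CES case they remove the earlier restrictions on the elasticity of substitution, the size of shipping costs and the smoothness of distances.
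\end{abstract}

\section{Introduction}

This paper asks when geography and market clearing determine the borders between market areas. The setting is that of Lanzara and Santacesaria \cite{LS}. Farmers are spread over a planar region, and each carries his output to one of finitely many cities, where he exchanges it for manufactures. All agents in \cite{LS} have the CES utility function $((c^m)^\alpha+(c^a)^\alpha)^{1/\alpha}$, and three theorems are proved. With immobile labor there is a unique equilibrium. If $0<\alpha<1$ and shipping costs are high enough, a city that gains population also gains territory. If $0<\alpha<1$, distances are $C^2$ and land quality is $C^1$, there is a unique equilibrium with mobile labor too.

CES preferences are restrictive here, because the budget share of food varies with income. We therefore let preferences be general and replace each of the three theorems by a necessary and sufficient condition.

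Theorem \ref{thm:main} is the main result. Let $\eps^m$ and $\eta^m$ be the uncompensated and the compensated own-price elasticity of the demand for manufactures. The equilibrium with immobile labor is unique on every geography if and only if it is unique in every one-city economy and, for some constant $\theta\in[0,1]$,
\[
(1-\theta)\,\eps^m-\theta\,\eta^m\quad\text{does not depend on income.}
\]
When no such $\theta$ exists, three cities with Euclidean distances can have as many equilibria as one likes. This happens for utility functions arbitrarily close to CES, even when the two goods are gross substitutes for every agent and all two-city economies have a unique equilibrium.

The multiplicity comes from the borders. A farmer who is indifferent between two cities would in general trade different quantities in them. Suppose that food prices rise in three cities, and that the borders rotate, so that each city loses farmers to one neighbor and gains farmers from the other. If every city loses more supply than it gains, the higher prices can clear the markets too. The condition above is exactly what excludes such rotations.

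Theorem \ref{thm:cs} shows that growing cities never lose territory if and only if $\eps^m$ does not depend on income. Theorem \ref{thm:mob} gives the exact condition for uniqueness with mobile labor. Homothetic preferences satisfy all of these conditions. So the second and third results of \cite{LS} hold for complements as well as substitutes, for every level of shipping costs, and for distances that are merely continuous.

\paragraph{Related literature.}
The model is taken from \cite{LS}, as are the reduction of the mobile-labor problem to one equation in the welfare level and the idea of comparing the two sides of each border. Uniqueness with immobile labor is proved there with a concave potential, whose construction uses that the marginal utility of income is constant within a market area. Achdou, Carlier, Petit and Tonon \cite{ACPT} prove uniqueness in a related model of commuting areas with Cob--Douglas utility and a small consumption exponent. Allen, Arkolakis and Takahashi \cite{AAT} and Allen, Arkolakis and Li \cite{AAL} treat gravity and network systems, which have no borders.

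Berry, Gandhi and Haile \cite{BGH} and Galichon, Samuelson and Vernet \cite{GSV} invert demand systems that combine substitutability with some monotonicity of aggregate demand. In discrete choice, that monotonicity holds because a switching agent counts equally for both alternatives, which is not so here. Toda and Walsh \cite{TW} survey conditions for uniqueness in exchange economies, including gross substitutes and Gorman aggregation. Our Lemma \ref{lem:compare} adapts the classical gross substitutes argument \cite[Section 17.F]{MWG}. We know of no earlier necessary and sufficient condition on preferences in a model of market areas.

\paragraph{Structure of the paper.}
Sections \ref{sec:geo} and \ref{sec:model} set up the geography and the model. Sections \ref{sec:imm} and \ref{sec:mob} state the results for immobile and mobile labor, Section \ref{sec:ex} applies them to standard utility functions, and Section \ref{sec:concl} concludes. The appendices contain the proofs, and extensions to heterogeneous tastes, manufacturing trade costs and home consumption.

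\section{Geographies and Voronoi Diagrams}\label{sec:geo}

\begin{definition}\label{def:geo}
A \emph{geography} consists of a bounded connected open set $X\subset\R^2$, cities $s_1,\dots,s_n\in X$, and continuous functions $d_i\colon\bar X\to\R_+$ such that
\begin{enumerate}[$i.$]
\item every bisector $\{x\in X: d_i(x)-d_j(x)=\gamma\}$, with $i\ne j$ and $\gamma\in\R$, has measure zero;
\item every set $\Omega_i^0=\{x\in X: d_i(x)<d_j(x)\text{ for all }j\ne i\}$ is nonempty.
\end{enumerate}
It is \emph{Euclidean} if $X$ is a disc and $d_i(x)=\|x-s_i\|$.
\end{definition}

The distance functions of \cite{LS} satisfy $i.$, which says that for any weights $\lambda_i$ the additively weighted Voronoi regions $\{d_i-\lambda_i<d_j-\lambda_j\text{ for all }j\ne i\}$ cover almost all of $X$. Condition $ii.$ holds as soon as $d_i(s_i)=0<d_j(s_i)$ for $j\neq i$.\footnote{We use $ii.$ only for existence with immobile labor. It is not stated in \cite{LS}, but some such condition is needed. With CES utility and $\alpha<0$ the Voronoi weights are bounded above, so if $d_1\ge d_2+1$ and city 2 is populous enough, no price draws a farmer to city 1.}

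\section{The Economic Model}\label{sec:model}

\subsection{Setup}

Fix any $\delta>0$. An \emph{economy} is a geography together with the following data. City $i$ has $L_i^M>0$ workers, each producing $y_i^m>0$ units of a freely traded manufacturing good. Farmers have a positive, continuous, integrable density $L^A$. Their output per head $y^a$ is continuous and lies between two positive constants. A farmer at $x$ who ships to city $i$ arrives with
\[
w_i(x)=y^a(x)/\Delta_i(x),\qquad \Delta_i(x)=e^{\delta d_i(x)},
\]
units of the agricultural good, and he trades and consumes there.

\subsection{Consumption Problem}

All agents have the same utility function $u(c^m,c^a)$.

\begin{definition}
A continuous function $u\colon\R^2_+\to\R$ is \emph{regular} if on $\R^2_{++}$ it is $C^2$, with positive partial derivatives and a Hessian that is negative definite on tangents to indifference curves, and if the consumer's optimum is interior at all positive prices and incomes.
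\end{definition}

CES utility is regular for every $\alpha<1$. Let $z=\log(p/q)$, where $p$ and $q$ are the prices of the agricultural and the manufacturing good, and let $w$ be income in units of the agricultural good. We write $m(z,w)$ and $c^a(z,w)$ for the two demands, so that $e^{-z}m+c^a=w$, and $U(z,w)$ for indirect utility.

By standard consumer theory \cite[Chapter 3]{MWG}, demands are $C^1$, $U$ is $C^2$, and
\begin{equation}\label{eq:roy}
U_w=\partial u/\partial c^a>0,\qquad U_z=e^{-z}m\,U_w>0 .
\end{equation}
The function $U(z,\cdot)$ maps $\R_{++}$ onto $I=(u(0),\sup u)$. Its inverse is the expenditure function $E(z,\cdot)$. Own-price elasticities are signed to be positive for a downward sloping demand. Those of manufactures are
\[
\eps^m=\partial_z\log m,\qquad \eta^m=\eps^m-e^{-z}m_w>0 ,
\]
and $\eps^a,\eta^a$ are their analogues for the agricultural good.

A worker with output $y$ has income $e^{-z}y$ and sells
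\[
\psi(z,y)=y-m(z,e^{-z}y)=e^zc^a(z,e^{-z}y)
\]
units of manufactures. Thus $R(z,w,y)=m(z,w)/\psi(z,y)$ is the number of such workers whose sales are absorbed by one farmer with income $w$. We also need the $C^1$ functions
\[
A(z,v)=\log m(z,E(z,v)),\qquad B(z,v)=\log U_z(z,E(z,v)).
\]
For a farmer with utility $v$, $A$ measures how much he trades and $B$ how much he gains from a higher price.

\begin{lemma}\label{lem:demand}
Let $u$ be regular.
\begin{enumerate}[$i.$]
\item $A_z=\eta^m$ and $B_z=\eps^m-1$, with the elasticities evaluated at $(z,E(z,v))$.
\item $\partial_z\log R(z,w,y)=\eps^m(z,w)+\eps^a(z,e^{-z}y)-1$, and this is positive if $w=e^{-z}y$.
\item $m(z,w)\to\infty$ as $z\to\infty$, and $c^a(z,e^{-z}y)\to\infty$ as $z\to-\infty$.
\end{enumerate}
\end{lemma}

\subsection{Farmer's Trading Problem and Equilibrium}

At prices $z=(z_1,\dots,z_n)$, the market area of city $i$ is the open set
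\[
\Omega_i(z)=\{x\in X: U(z_i,w_i(x))>U(z_j,w_j(x))\text{ for all }j\ne i\}.
\]
An economy is \emph{admissible} if, for every $z$, these sets cover almost all of $X$. If preferences are homothetic, $U$ is an increasing function of $\hat v(z)w$ for some $\hat v$. The $\Omega_i(z)$ are then Voronoi regions with the weights $\delta^{-1}\log\hat v(z_i)$ used in \cite{LS}, and every economy is admissible.

By the budget constraints, the agricultural market of city $i$ clears if and only if its farmers buy exactly the manufactures that its workers sell. When this holds for all $i$, the market for manufactures clears too.

\begin{definition}
An \emph{equilibrium with immobile labor} is a vector $z\in\R^n$ such that
\begin{equation}\label{eq:F}
F_i(z):=\int_{\Omega_i(z)}R(z_i,w_i(x),y_i^m)\,L^A(x)\,dx=L_i^M,\qquad i=1,\dots,n.
\end{equation}
\end{definition}

\section{Equilibrium With Immobile Labor}\label{sec:imm}

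\subsection{Existence and Uniqueness}

Consider the following two conditions on preferences.
\begin{itemize}
\item[(ML)] For all $w,y>0$, the function $z\mapsto R(z,w,y)$ is strictly increasing.
\item[(P)] There are a constant $\theta\in[0,1]$ and a function $\kappa$ such that
\[
(1-\theta)\,\eps^m(z,w)-\theta\,\eta^m(z,w)=\kappa(z)\qquad\text{for all }z,w.
\]
\end{itemize}
By Lemma \ref{lem:demand}, (ML) is the Marshall--Lerner condition for trade between a farmer and a worker: their demand elasticities sum to at least one, with equality on no interval of prices. It is automatic if $\eps^m$ does not depend on income, since both elasticities can then be evaluated at the worker's income. Homothetic preferences therefore satisfy (ML), and they satisfy (P) for every $\theta$.

\begin{theorem}\label{thm:main}
Let $u$ be regular and $\delta>0$. Every admissible economy has an equilibrium, and the following statements are equivalent.
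\begin{enumerate}[(a)]
\item Every admissible economy has exactly one equilibrium.
\item Every admissible Euclidean economy with at most three cities has exactly one equilibrium.
\item $u$ satisfies {\rm(ML)} and {\rm(P)}.
\end{enumerate}
If {\rm(P)} fails, then for every $N$ there is an admissible Euclidean economy with three cities that has at least $N$ equilibria for all $L^M$ in a nonempty open set.
\end{theorem}

The number three cannot be lowered (Proposition \ref{prop:two}).

Sufficiency rests on revealed preference. Suppose that a farmer leaves city $j$ for city $i$ although the price in $j$ has risen. Then the interval through which his utility from $j$ has moved lies inside the corresponding interval for $i$. Under (P), this inclusion gives an inequality between his weighted purchases before and after the change, with weights common to all farmers (Proposition \ref{prop:suff}). No border needs to be differentiated. For necessity, Lemma \ref{lem:cycle} shows that any failure of (P) permits the rotation described in the Introduction, and Proposition \ref{prop:build} places it on the plane.

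\subsection{Comparative Statics}

If $\eps^m$ does not depend on income, define the weight of a city with price $z$ by
\begin{equation}\label{eq:lambda}
\lambda(z)=\int_0^z\exp\Big(\int_0^t(\eps^m(t')-1)\,dt'\Big)dt .
\end{equation}
For homothetic preferences, $B$ is $\log(\hat v'/\hat v)$ plus a function of $v$. So $\lambda$ is then the Voronoi weight of \cite{LS}, up to a positive affine transformation.

\begin{theorem}\label{thm:cs}
Let $u$ be regular and $\delta>0$. The following statements are equivalent.
\begin{enumerate}[(a)]
\item If $z$ is an equilibrium of an admissible economy, and $z'$ is an equilibrium after an increase in $L_i^M$ alone, then $\Omega_i(z)\subseteq\Omega_i(z')$.
\item Statement (a) holds for Euclidean economies with two cities.
\item $\eps^m$ does not depend on income.
\end{enumerate}
In this case, the equilibria in (a) satisfy
\begin{equation}\label{eq:cs}
\lambda(z_i')-\lambda(z_i)>\lambda(z_j')-\lambda(z_j)\ge0\qquad\text{for all }j\ne i.
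\end{equation}
\end{theorem}

For CES utility, \eqref{eq:cs} is a strict and global form of \cite[Theorem 2]{LS}, valid for all $\alpha<1$ and all $\delta>0$.

\section{Equilibrium With Mobile Labor}\label{sec:mob}

\subsection{Setup and Definition}

Populations are now endogenous. As in \cite{LS}, output per farmer is $y^a(x)=a(x)L^A(x)^{\beta-1}$, where $0<\beta<1$ and $a$ is continuous and lies between two positive constants. A \emph{mobile economy} consists of a geography, the function $a$, outputs $y_i^m>0$ and a total population $\bar L>0$.

\begin{definition}\label{def:mob}
An \emph{equilibrium with mobile labor} consists of $z\in\R^n$, $L^M\in\R^n_+$, $L^A\colon X\to\R_{++}$ and a welfare level $V\in I$ such that \eqref{eq:F} holds and
\begin{enumerate}[$i.$]
\item $\max_iU(z_i,w_i(x))=V$ for all $x\in X$;
\item $U(z_i,e^{-z_i}y_i^m)\le V$ for all $i$, with equality if $L_i^M>0$;
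\item $\sum_iL_i^M+\int_XL^A=\bar L$.
\end{enumerate}
Equilibria that differ only in the prices quoted at vacant cities are identified.
\end{definition}

\subsection{Existence and Uniqueness}

For an interior bundle $c$, let
\[
\chi(c)=c^a\frac{\partial u}{\partial c^a}(c),\qquad \pi(c)=\frac{\chi(c)}{c\cdot\nabla u(c)} .
\]
Thus $\pi(c)$ is the agricultural budget share of a consumer who chooses $c$. The relevant conditions are now the following.
\begin{itemize}
\item[(G)] For every $y>0$, the function $z\mapsto e^{-\beta z/(1-\beta)}c^a(z,e^{-z}y)$ is strictly decreasing.
\item[(C)] If $u(c)=u(c')$ and $\pi(c)>\pi(c')$, then $\chi(c)\ge\chi(c')$.
\end{itemize}
Condition (G) holds for every $\beta$ if the agricultural good is never a Giffen good. Condition (C) does not depend on which utility function represents the preferences.

\begin{theorem}\label{thm:mob}
Let $u$ be regular, $\delta>0$ and $0<\beta<1$. Every mobile economy has an equilibrium, and the following statements are equivalent.
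\begin{enumerate}[(a)]
\item Every mobile economy has exactly one equilibrium.
\item Every Euclidean mobile economy with at most two cities has exactly one equilibrium.
\item $u$ satisfies {\rm(G)} and {\rm(C)}.
\end{enumerate}
\end{theorem}

As in \cite{LS}, the task is to show that total population falls as $V$ rises. We show this separately for the population fed by each rural location, which makes smoothness of the borders unnecessary. Condition (G) deals with a location that keeps its city, and (C) with one that switches.

\section{Applying the Results to Standard Preferences}\label{sec:ex}

We consider two one-parameter extensions of CES utility. The \emph{addilog} function \cite{Hou} is given by
\[
\log u=\frac{(c^m)^\alpha}{\alpha}+\frac{(c^a)^{\alpha'}}{\alpha'},\qquad\alpha,\alpha'<1,
\]
where a term with exponent zero is read as a logarithm. The \emph{non-homothetic CES} function \cite{Han,CLM} is defined implicitly by
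\[
(c^m/u)^\alpha+(c^a/u^\nu)^\alpha=1,\qquad \alpha<1,\ \alpha\ne0,\ \nu>0 .
\]
Both are regular. They represent CES preferences when $\alpha'=\alpha$ and $\nu=1$, respectively.

\begin{proposition}\label{prop:ex}
Statement (a) of each theorem holds exactly in the following cases.
\begin{center}\upshape
\begin{tabular}{lccc}
\toprule
Preferences & Theorem \ref{thm:main} & Theorem \ref{thm:cs} & Theorem \ref{thm:mob}\\
\midrule
Regular and homothetic & always & always & always\\
Addilog, $\alpha'\ne\alpha$ & $\alpha\ge0$ & $\alpha=0$ & $\alpha\alpha'\ge0$\\
Non-homothetic CES, $\nu\ne1$ & never & never & always\\
\bottomrule
\end{tabular}
\end{center}
\end{proposition}

In the second row, (P) holds only with $\theta=\alpha/(1+\alpha)$, so interior values of $\theta$ are needed. The case $\alpha\ge0$, $\alpha'<\alpha$ combines Engel's law with uniqueness under immobile labor on every geography. The third row shows that \cite[Theorem 1]{LS} fails for $\nu$ arbitrarily close to one. When $\alpha>0$, this failure cannot be seen with two cities.

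\begin{proposition}\label{prop:two}
With non-homothetic CES preferences and $0<\alpha<1$, every admissible economy with at most two cities has exactly one equilibrium with immobile labor.
\end{proposition}

\section{Conclusions}\label{sec:concl}

Among regular preferences, we have determined where each of the three theorems of \cite{LS} holds. Homotheticity is always enough. Beyond it, the answer depends on how income effects are modeled: addilog utility with $\alpha\ge0$ preserves uniqueness with immobile labor, while under non-homothetic CES utility uniqueness has to be checked for the economy at hand. Our results do not cover subsistence requirements, corner solutions, or economies in which a positive mass of farmers can be indifferent between cities.

\appendix

\section{Intermediate Results and Proofs}

Throughout, $u$ is regular, and $z\ll z'$ means $z_i<z_i'$ for all $i$.

\subsection{Demand and Existence}

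\begin{proof}[Proof of Lemma \ref{lem:demand}]
By \eqref{eq:roy}, $E_z=-e^{-z}m(z,E)$. Hence $A_z=\eps^m-e^{-z}m_w=\eta^m$ and $\partial_z\log E_v=-e^{-z}m_w$. Since $B=-z+A-\log E_v$, part $i.$ follows.

The formula in $ii.$ follows from $\psi=e^zc^a$. At equal incomes the two marginal budget shares sum to one, so the Slutsky equation gives $\eps^m+\eps^a-1=\eta^m+\eta^a>0$.

For $iii.$, suppose that $m(z,w)\to\bar m<\infty$ along a sequence $z\to\infty$. The chosen bundles then converge to $(\bar m,w)$. For some $w'<w$ we have $u(\bar m+1,w')>u(\bar m,w)$. The bundle $(\bar m+1,w')$ is eventually affordable and better than the chosen one, a contradiction. The other limit is symmetric.
\end{proof}

\begin{lemma}\label{lem:box}
In an admissible economy, if $z^-\ll z^+$ and $F(z^-)\le L^M\le F(z^+)$, then the box $[z^-,z^+]$ contains an equilibrium. Moreover, $F_i(t,\dots,t)$ tends to $0$ as $t\to-\infty$ and to $\infty$ as $t\to\infty$. In particular, an equilibrium exists.
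\end{lemma}

\begin{proof}
By admissibility and dominated convergence, $F$ is continuous. Also, $F_i$ is nonincreasing in $z_j$ for $j\ne i$. Hence $F_i-L_i^M$ is nonpositive on the face $z_i=z_i^-$ of the box and nonnegative on the face $z_i=z_i^+$. By the Poincar\'e--Miranda theorem \cite{Kul}, a continuous map with these signs has a zero in the box.

At equal prices the market areas are the nonempty open sets $\Omega_i^0$. Since
\[
m(t,w)/y\le R(t,w,y)\le w/c^a(t,e^{-t}y),
\]
the limits follow from Lemma \ref{lem:demand}.$iii$ and Fatou's lemma.
\end{proof}

\subsection{Uniqueness Without Labor Mobility}

\begin{lemma}\label{lem:compare}
Suppose that $\eps^m$ does not depend on income. Let $z,z'\in\R^n$, and let $j$ maximize $\lambda(z_j')-\lambda(z_j)$. If this maximum is positive and $F_j(z)>0$, then $\Omega_j(z)\subseteq\Omega_j(z')$ and $F_j(z')>F_j(z)$.
\end{lemma}

\begin{proof}
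By Lemma \ref{lem:demand}.$i$ and \eqref{eq:lambda}, $B(z,v)=\log\lambda'(z)-\log\Phi'(v)$ for some $\Phi$ with $\Phi'>0$. This says that $\partial_z\Phi(U(z,w))=\lambda'(z)$, so $\Phi(U(z,w))=\lambda(z)+W(w)$ for some $W$. A city whose weight rises most therefore keeps all its farmers. Since (ML) is automatic here, $F_j$ strictly increases.
\end{proof}

\begin{proposition}\label{prop:suff}
Under {\rm(ML)} and {\rm(P)}, an admissible economy has at most one equilibrium.
\end{proposition}

\begin{proof}
Suppose that $z\ne z'$ are equilibria, labeled so that $J=\{i:z_i'>z_i\}$ is nonempty. If $\theta=0$, this contradicts Lemma \ref{lem:compare}. So let $\theta>0$ and put $\tau=\theta/(1-\theta)\in(0,\infty]$. For a positive continuous $f$ on a compact interval $T$, write $\|f\|_T=(\int_Tf^\tau)^{1/\tau}$ if $\tau<\infty$, and $\|f\|_T=\max_Tf$ if $\tau=\infty$.

\emph{Step 1: rescaling.} Let $\gamma(t)=\inf_w\eps^m(t,w)$. By (ML),
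\[
\partial_t\log\psi(t,y)\le\gamma(t)\le\partial_t\log m(t,w)\qquad\text{for all }t,w,y.
\]
Thus $\gamma$ is locally bounded, and it is measurable because it is upper semicontinuous. Put $\Gamma(t)=\int_0^t\gamma$, $\tilde m=e^{-\Gamma}m$ and $\tilde\psi=e^{-\Gamma}\psi$. Then $\tilde m$ is nondecreasing in the price, $\tilde\psi$ is nonincreasing in the price, and $R=\tilde m/\tilde\psi$.

By (P) and Lemma \ref{lem:demand}.$i$, $\partial_z(A-B/\tau)=(1-\theta-\kappa(z))/\theta$. So $A-B/\tau$ is a function of the price plus a function of utility. Exponentiating, we obtain positive continuous functions $\rho$ and $\varphi$ with
\[
\rho(t)\,\tilde m(t,w)=\varphi(U(t,w))\,U_z(t,w)^{1/\tau}.
\]
For $i\in J$ let $T_i=[z_i,z_i']$. The substitution $v=U(t,w)$ gives
\begin{equation}\label{eq:norm}
\Lambda_i(w):=\|\rho\,\tilde m(\cdot,w)\|_{T_i}=\|\varphi\|_{[U(z_i,w),\,U(z_i',w)]}.
\end{equation}
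With $\xi_i=\|\rho\|_{T_i}>0$, the monotonicity of $\tilde m$ gives
\begin{equation}\label{eq:sandwich}
\xi_i\,\tilde m(z_i,w)\le\Lambda_i(w)\le\xi_i\,\tilde m(z_i',w).
\end{equation}

\emph{Step 2: revealed preference.} Let $j\in J$ and $x\in\Omega_j(z)\cap\Omega_i(z')$. Then
\[
U(z_i,w_i(x))\le U(z_j,w_j(x))<U(z_j',w_j(x))\le U(z_i',w_i(x)).
\]
Hence $i\in J$, and $\Lambda_j(w_j(x))\le\Lambda_i(w_i(x))$ by \eqref{eq:norm}. Integrating, and using \eqref{eq:sandwich} and market clearing at $z$ and $z'$, we find
\begin{align*}
\sum_{i\in J}\xi_iL_i^M\tilde\psi(z_i,y_i^m)
&\le\sum_{i\in J}\int_{\Omega_i(z)}\Lambda_i(w_i)L^A\\
&\le\sum_{i\in J}\int_{\Omega_i(z')}\Lambda_i(w_i)L^A
\le\sum_{i\in J}\xi_iL_i^M\tilde\psi(z_i',y_i^m).
\end{align*}

\emph{Step 3: the case of equality.} Since $\tilde\psi$ is nonincreasing, all three inequalities are equalities, and $\tilde\psi(\cdot,y_i^m)$ is constant on $T_i$ for each $i\in J$. Fix $i\in J$. By (ML), $\tilde m(\cdot,w)$ is then strictly increasing on $T_i$ for every $w$.

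If $\tau<\infty$, or if $\tau=\infty$ and $\rho(z_i')=\xi_i$, the left inequality in \eqref{eq:sandwich} is strict for every $w$. In the remaining case, $\tau=\infty$ and $\rho(z_i')<\xi_i$, the right one is strict for every $w$. Both $\Omega_i(z)$ and $\Omega_i(z')$ have positive measure, because $L_i^M>0$. So one of the three inequalities of Step 2 is strict, a contradiction.
\end{proof}

\subsection{Cycles and Multiplicity}

A \emph{$K$-cycle} consists of prices $\bar z_1,\dots,\bar z_K\in\R$ and utility levels $v_1,\dots,v_K\in I$, with indices taken modulo $K$. One should think of $v_k$ as the utility of a farmer on the border between cities $k$ and $k+1$. With $H=(A,B)$, define
\[
\Sigma=(\Sigma^A,\Sigma^B)=\sum_{k=1}^K\big[H(\bar z_{k+1},v_k)-H(\bar z_k,v_k)\big].
\]

\begin{lemma}\label{lem:cycle}
If {\rm(P)} fails, some $3$-cycle has $\Sigma^A<0<\Sigma^B$.
\end{lemma}

\begin{proof}
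Suppose that there is no such cycle. Reversing a cycle changes the sign of $\Sigma$, so every $3$-cycle has $\Sigma$ in the closed cone $\mathcal C=\{(t,t'):tt'\ge0\}$. Any linear subspace contained in $\mathcal C$ lies in a line $\R(1-\theta,\theta)$ with $\theta\in[0,1]$.

Fix $z,z_0,v,v_0$, and take the cycle with prices $(z_0,z+t,z)$ and levels $(v+t',v_0,v)$. Its $\Sigma$ vanishes at $t=t'=0$, where its partial derivatives are
\begin{equation}\label{eq:two}
H_z(z,v)-H_z(z,v_0)\qquad\text{and}\qquad H_v(z,v)-H_v(z_0,v).
\end{equation}
The span of these two vectors therefore lies in $\mathcal C$. In particular they are linearly dependent.

If $H_v(\cdot,v)$ is constant for every $v$, then $H$ is additively separable, $H_z$ does not depend on $v$, and (P) holds. Otherwise fix $v$ such that $H_v(\cdot,v)$ is not constant. As $z_0$ varies, the second vectors in \eqref{eq:two} span a nonzero subspace that does not depend on $z$. Any nonzero first vector must span this same subspace. Hence the vectors $H_z(z,v)-H_z(z,v_0)$, for all $z$ and $v_0$, lie in a single line $\R(1-\theta,\theta)$ with $\theta\in[0,1]$. Since $H_z=(\eta^m,\eps^m-1)$, this is (P).
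\end{proof}

\begin{proposition}\label{prop:build}
Suppose that a $K$-cycle with $2\le K\le4$ has $\Sigma^B>0$.
\begin{enumerate}[$i.$]
\item If $\Sigma^A<0$, then for any $b^1,\dots,b^N\in\R^K$ there are an admissible Euclidean economy with $K$ cities and prices $z^0\ll\dots\ll z^N$ such that $F(z^j)-F(z^{j-1})=b^j$ for all $j$.
\item If $K=2$, there are an admissible Euclidean economy with two cities and prices $z^0,z^1$ such that $F(z^1)-F(z^0)=(1,0)$ and $\Omega_1(z^0)\cap\Omega_2(z^1)\neq\emptyset$.
\end{enumerate}
In both cases all the vectors $F(z^j)$ are strictly positive.
\end{proposition}

\begin{proof}
In case $ii.$ put $N=1$ and $b^1=(1,0)$.

\emph{Step 1: prices.} Choose $\zeta\in\R^K_{++}$ with
\[
\log\zeta_{k+1}+B(\bar z_{k+1},v_k)-\log\zeta_k-B(\bar z_k,v_k)=\Sigma^B/K\qquad\text{for all }k.
\]
This is possible because the $K$ equations sum to an identity. For small $h>0$ let $z(t)=\bar z+t\zeta$, $z^j=z(jh)$ and $t_j=(j-\frac12)h$. For $1\le j\le N$ and each $k$, put
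\[
w_{jk}=E(z_k(t_j),v_k),\qquad w_{jk}'=E(z_{k+1}(t_j),v_k).
\]
The function $t\mapsto U(z_{k+1}(t),w_{jk}')-U(z_k(t),w_{jk})$ vanishes at $t_j$. As $h\to0$, its derivative on $[0,Nh]$ tends uniformly to $\zeta_{k+1}e^{B(\bar z_{k+1},v_k)}-\zeta_ke^{B(\bar z_k,v_k)}>0$. Consider a farmer who can deliver $w_{jk}$ to city $k$ or $w_{jk}'$ to city $k+1$. For small $h$, he strictly prefers $k$ at $z^0,\dots,z^{j-1}$ and $k+1$ at $z^j,\dots,z^N$.

\emph{Step 2: geography.} Put the cities at the vertices of a regular $K$-gon of side $\ell$ (a segment if $K=2$), inside a disc $X$. For large $\ell$, the curve
\[
\delta\,(d_k(x)-d_{k+1}(x))=\log(w_{jk}'/w_{jk})
\]
crosses the side $s_ks_{k+1}$ at a distance from its midpoint that does not depend on $\ell$. Choose $x_{jk}\in X$ on this curve within distance one of the crossing, with all the $x_{jk}$ distinct. Choose also a further point $x^*$ that is on no line through two cities. Let $\log y^a$ be a polynomial such that
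\[
y^a(x_{jk})=w_{jk}\Delta_k(x_{jk}),\qquad y^a(s_k)=1,\qquad\nabla y^a(x^*)=0 .
\]
The farmer at $x_{jk}$ has the two options of Step 1. As $\ell\to\infty$, what he can deliver to any third city tends to zero. So does what the farmer at $s_k$ can deliver to any city other than $k$. Since $U(z,w)\to\inf I$ as $w\to0$, for large $\ell$ the farmer at $x_{jk}$ chooses as in Step 1, and $s_k\in\Omega_k(z^j)$ for all $j$. In particular $F(z^j)\gg0$ for any positive density.

To check admissibility, let $i\ne k$. The function $\det(\nabla\log w_i,\nabla\log w_k)$ is real analytic on the plane minus the cities, and it is nonzero at $x^*$. So it is nonzero on an open set of full measure. On that set $U(z_i,w_i)-U(z_k,w_k)$ has nonzero gradient, whatever the prices, and hence vanishes only on a null set.

\emph{Step 3: density.} Put $y_k^m=e^{\bar z_k}$ and $\psi_k=\psi(\bar z_k,y_k^m)$. Let $\e_1,\dots,\e_K$ be the unit vectors. For $x\in\Omega_i(z)$ let $g(x,z)=R(z_i,w_i(x),y_i^m)\,\e_i$, so that $F(z)=\int_Xg(x,z)L^A(x)\,dx$. Define
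\[
D(x)=\big(g(x,z^j)-g(x,z^{j-1})\big)_{j=1}^N\in(\R^K)^N .
\]
We need a density with $\int_XDL^A=b:=(b^1,\dots,b^N)$. The function $D$ is bounded. It is continuous at the points $x_{jk}$ and $s_k$, where its values do not depend on $\ell$. As $h\to0$:
\begin{itemize}
\item $D(x_{jk})$ tends to the vector whose $j$th block is
\[
\mathbf a_k=\frac{e^{A(\bar z_{k+1},v_k)}}{\psi_{k+1}}\,\e_{k+1}-\frac{e^{A(\bar z_k,v_k)}}{\psi_k}\,\e_k
\]
and whose other blocks are zero;
\item $D(s_k)/h$ tends to a positive multiple of $(\e_k,\dots,\e_k)$, by Lemma \ref{lem:demand}.$ii$, because $e^{-\bar z_k}y_k^m=1=w_k(s_k)$.
\end{itemize}
Let $\mathcal K$ be the convex cone generated by these limits. We claim that it suffices to show $b\in\operatorname{int}\mathcal K$.

Indeed, $b$ is then interior to a simplex whose vertices are nonnegative combinations of the generators. So it stays interior to the cone under small changes of $b$ and of the generators. Fix $h$ so small that $b$ is interior to the cone generated by the $D(x_{jk})$ and $D(s_k)$, and then fix $\ell$. Replace each of these values by the average of $D$ against a narrow continuous bump at the point, and replace $b$ by $b-L_0\int_XD$ with $L_0>0$ small. The new target lies in the new cone. The constant $L_0$ plus the corresponding nonnegative combination of bumps is the required density.

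\emph{Step 4: the cone.} In case $ii.$, $\mathbf a_2$ has a positive first and a negative second coordinate. So $(1,0)$ is interior to the cone generated by $\mathbf a_2$ and $\e_2$.

In case $i.$, for $f\in\R^K$ the equation $\sum_k\mu_k\mathbf a_k=-f$ reads
\[
\mu_k=r_k\mu_{k-1}+\psi_ke^{-A(\bar z_k,v_k)}f_k,\qquad r_k=e^{A(\bar z_k,v_{k-1})-A(\bar z_k,v_k)}.
\]
Since $\prod_kr_k=e^{\Sigma^A}<1$, substitution around the cycle gives a unique solution $\mu$, and $\mu\gg0$ if $f\gg0$. Thus the limits of the $D(x_{jk})$ form a basis of $(\R^K)^N$. The vector with all entries equal to one lies in $\mathcal K$ and has strictly negative coordinates in this basis. Hence $\mathcal K$ is the whole space.
\end{proof}

\section{Proofs of the Main Theorems}

\subsection{Proof of Theorem \ref{thm:main}}

Existence is Lemma \ref{lem:box}. Proposition \ref{prop:suff} shows that (c) implies (a), and (a) implies (b) trivially.

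Suppose that (ML) fails for some $w,y$. Take a Euclidean economy with one city, $y_1^m=y$, $y^a=w\Delta_1$ and $\int_X L^A=1$. Then $F=R(\cdot,w,y)$ is continuous, tends to $0$ at $-\infty$ and to $\infty$ at $+\infty$, and is not strictly increasing. So it takes some value $L_1^M$ twice, and (b) fails.

Suppose that (P) fails. Let $\mathbf 1=(1,1,1)$. Apply Lemma \ref{lem:cycle} and Proposition \ref{prop:build}.$i$ with the $2N-1$ increments $b^j=(-1)^{j-1}\mathbf 1$. Whenever $F(z^0)\ll L^M\ll F(z^0)+\mathbf 1$, Lemma \ref{lem:box} gives an equilibrium in each of the $N$ disjoint boxes $[z^{j-1},z^j]$ with $j$ odd. This proves the last assertion, and (b) fails again. \qed

\subsection{Proof of Theorem \ref{thm:cs}}

Assume (c), and let $z,z'$ be as in (a). If some weight fell, Lemma \ref{lem:compare} with $z$ and $z'$ exchanged would show that some city lost population. So no weight falls. Some weight rises, because $F(z')\ne F(z)$. By Lemma \ref{lem:compare}, every city whose weight rises most has gained population and keeps its market area. Only city $i$ has gained population. This proves \eqref{eq:cs} and (a).

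Clearly (a) implies (b). If (c) fails, Lemma \ref{lem:demand}.$i$ gives $v_1,v_2$ such that $B(\cdot,v_1)-B(\cdot,v_2)$ is not constant. Hence some $2$-cycle has $\Sigma^B>0$. In Proposition \ref{prop:build}.$ii$, the vectors $z^0$ and $z^1$ are equilibria before and after a unit increase in $L_1^M$, and city 1 loses a nonempty open set to city 2. So (b) fails. \qed

\subsection{Proof of Theorem \ref{thm:mob}}

\emph{Step 1: prices at a given welfare level.} Let $Y_i(t)=U(t,e^{-t}y_i^m)$. By \eqref{eq:roy}, $Y_i'=-c^aU_w=-\chi<0$, where $\chi$ is evaluated at the worker's bundle. So the range $I_i$ of $Y_i$ is an open interval. Let $*$ be a city with the largest $y_i^m$, so that $Y_i\le Y_*$ for all $i$.

For $V\in I_i$ put
\[
z_i(V)=Y_i^{-1}(V),\qquad\omega_i(V)=e^{-z_i(V)}y_i^m=E(z_i(V),V),
\]
and let $c_i^a(V),\pi_i(V),\chi_i(V)$ refer to the worker's bundle at this price. Then
\begin{equation}\label{eq:omega}
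(\log\omega_i)'=1/\chi_i,\qquad\pi_i=c_i^a/\omega_i,
\end{equation}
and $\omega_i$ increases from $0$ to $\infty$ on $I_i$. If $V\in I_*\setminus I_i$, then $V\ge\sup I_i$, and we set $z_i(V)=-\infty$ and $\omega_i(V)=\infty$. Each $\omega_i\colon I_*\to(0,\infty]$ is continuous.

\emph{Step 2: reduction to one equation.} Consider an equilibrium. Condition $i.$ of Definition \ref{def:mob} says that $y^a=\min_i\Delta_iE(z_i,V)$, and $\Omega_i(z)$ is the set where $i$ is the only minimizer. These sets cover almost all of $X$, since bisectors are null. By \eqref{eq:F}, a city is inhabited exactly when its market area is nonempty. So some city is inhabited, and condition $ii.$ gives $V\in I_*$. It also gives $z_i\ge z_i(V)$, hence $E(z_i,V)\le\omega_i(V)$, with equality for inhabited cities. Therefore $y^a=\min_i\Delta_i\omega_i(V)$ almost everywhere, and everywhere by continuity. With $r=1/(1-\beta)$,
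\[
L^A=\big(a/\textstyle\min_i\Delta_i\omega_i(V)\big)^r .
\]
Up to a null set, $\Omega_i(z)$ is the set where $i$ minimizes $\Delta_i\omega_i(V)$.

The farmers and workers of an inhabited city have the same income. So $R=(1-\pi_i)/\pi_i$ there, and \eqref{eq:F} becomes $L_i^M+\int_{\Omega_i}L^A=\pi_i^{-1}\int_{\Omega_i}L^A$. Thus $V$ determines the equilibrium.

Conversely, for any $V\in I_*$ these formulas satisfy all equilibrium conditions except possibly $iii$. If $\omega_i(V)=\infty$, a sufficiently low finite price keeps farmers and workers away from city $i$, because then $E(t,V)>e^{-t}y_i^m$ for all $t$. So equilibria correspond one to one to solutions $V\in I_*$ of $\mathcal L(V)=\bar L$, where
\begin{gather*}
\mathcal L(V)=\int_Xa(x)^r\,G(x,V)\,dx,\qquad G(x,V)=\max_{i\in\mathcal M(x,V)}G_i(x,V),\\
G_i(x,V)=\frac{(\Delta_i(x)\omega_i(V))^{-r}}{\pi_i(V)}=\frac{\Delta_i(x)^{-r}}{\omega_i(V)^{r-1}c_i^a(V)},
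\end{gather*}
and $\mathcal M(x,V)$ is the set of minimizers of $\Delta_i(x)\omega_i(V)$.

\emph{Step 3: existence.} A city with $\omega_i(V)=\infty$ is nowhere a minimizer at welfare levels near $V$, and $\mathcal M(x,V)$ is a singleton for almost every $x$. So $\mathcal L$ is continuous, by dominated convergence.

As $V\downarrow\inf I_*$, we have $G\ge(\Delta_*\omega_*)^{-r}\to\infty$ uniformly. As $V\uparrow\sup I_*$, only cities with $\sup I_i=\sup I_*$ matter. For these, $\omega_i\to\infty$, and $c_i^a\to\infty$ by Lemma \ref{lem:demand}.$iii$, so $G\to0$ uniformly. Hence $\mathcal L$ takes every positive value.

\emph{Step 4: (c) implies (a).} Since $r-1=\beta/(1-\beta)$ and $z_i(V)$ is decreasing, (G) says that each $G_i(x,\cdot)$ is strictly decreasing. Fix $x$ and drop it from the notation. Fix also $V$. For $V'$ close to $V$ we have $\mathcal M(V')\subseteq\mathcal M(V)$. If $V'>V$, this gives $G(V')<G(V)$.

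If $V'<V$, take $j\in\mathcal M(V)$ with $G_j(V)=G(V)$, and any $i\in\mathcal M(V')$. If $G_i(V)=G(V)$, then $G(V')\ge G_i(V')>G(V)$. Otherwise $\pi_i>\pi_j$ at $V$, and hence near $V$. By (C), $\chi_i\ge\chi_j$ near $V$, so $\omega_j/\omega_i$ is nondecreasing there by \eqref{eq:omega}. Since $i$ and $j$ are tied at $V$, it follows that $j\in\mathcal M(V')$. Thus $G(V')\ge G_j(V')>G(V)$.

A function on an interval that is strictly decreasing at every point in this two-sided sense is strictly decreasing. So $G(x,\cdot)$ is strictly decreasing for each $x$, and so is $\mathcal L$.

\emph{Step 5: (b) implies (c).} If (G) fails for some $y$, take one city with $y_1^m=y$. Then $\mathcal L$ is not strictly decreasing, and by Step 3 it takes some value twice.

If (C) fails, there are two bundles with the same utility $V$ such that $\pi_1>\pi_2$ and $\chi_1<\chi_2$. They are demanded at some prices and incomes $(z_1,\omega_1)$ and $(z_2,\omega_2)$. Take a Euclidean geography with two cities and $y_i^m=e^{z_i}\omega_i$. If the cities are far enough apart, some point $x_0$ between them has $\Delta_1(x_0)\omega_1=\Delta_2(x_0)\omega_2$.

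Let $V^-<V<V^+$ be close to $V$. By \eqref{eq:omega}, $\mathcal M(x_0,V^-)=\{1\}$ and $\mathcal M(x_0,V^+)=\{2\}$. Since $\pi_1>\pi_2$, we get $G(x,V^-)<G(x,V^+)$ for $x$ near $x_0$. Let $a^r$ be a narrow bump at $x_0$ plus a small constant. Then $\mathcal L(V^-)<\mathcal L(V^+)$, and by Step 3 there are at least three equilibria for every $\bar L$ between these values. As (a) trivially implies (b), the proof is complete. \qed

\section{Proofs for Standard Preferences}

\begin{proof}[Proof of Proposition \ref{prop:ex}]
\emph{Homothetic preferences.} Elasticities do not depend on income, both goods are normal, and $c\cdot\nabla u$ is constant on each indifference curve. These facts give all the conditions.

\emph{Addilog.} Use $\log u$ as the utility index. The first-order condition is $(c^m)^{\alpha-1}=e^{-z}U_w=e^{-z}(c^a)^{\alpha'-1}$, so both goods are normal and (G) holds. By \eqref{eq:roy}, $U_z=m^\alpha$. Thus $B=\alpha A$ and $\eps^m=1+\alpha\eta^m$.

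If $\eta^m$ did not depend on income, neither would $m_w=e^z(\eps^m-\eta^m)$. Engel curves would then be rays, which the first-order condition excludes when $\alpha\ne\alpha'$. So (P) holds exactly when $(1-\theta)\alpha=\theta$, which has a solution in $[0,1]$ if and only if $\alpha\ge0$. In that case $\eps^m\ge1$ and $\eps^a>0$, so (ML) holds. Likewise, $\eps^m$ is independent of income if and only if $\alpha=0$.

Finally, $\chi=(c^a)^{\alpha'}$ and $1/\pi=1+(c^m)^\alpha/\chi$, so (C) is clear if $\alpha\alpha'=0$. Otherwise $1/\pi=1-\alpha/\alpha'+\alpha v/\chi$ on the indifference curve of level $v$, and (C) holds on that curve if and only if $\alpha v\ge0$. If $\alpha\alpha'>0$, every level has the sign of $\alpha$. If $\alpha\alpha'<0$, both signs occur.

\emph{Non-homothetic CES.} With $\sigma=1/(1-\alpha)$ we have $E^{1-\sigma}=(e^{-z}v)^{1-\sigma}+v^{\nu(1-\sigma)}$. Put $\hat\pi=\nu\pi/(1-\pi+\nu\pi)$. Differentiation gives $\pi/(1-\pi)=(e^zv^{\nu-1})^{1-\sigma}$ and
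\begin{equation}\label{eq:nh}
\eta^m=\sigma\pi,\quad\eps^m=1+(\sigma-1)\hat\pi,\quad\eps^a=1+(\sigma-1)(1-\hat\pi),\quad\chi=v\hat\pi/\nu .
\end{equation}
If $\nu\ne1$, then $\pi$ runs through $(0,1)$ as income varies, and $\hat\pi$ is not affine in $\pi$. So (P) would require $(1-\theta)(\sigma-1)=\theta\sigma=0$, which is impossible. In particular $\eps^m$ depends on income. Since $\eps^a>0$ and $\hat\pi$ increases with $\pi$, (G) and (C) hold.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:two}]
By \eqref{eq:nh}, $\eps^m,\eps^a>1$. So $m$ is strictly increasing and $\psi$ strictly decreasing in the price, which settles the case of one city. With two cities, suppose that $z,z'$ are equilibria with $z_1'>z_1$. If $z_2'\le z_2$, then $F_1(z')>F_1(z)$, which is impossible. Hence $z\ll z'$. Let $M_i(z)=\int_{\Omega_i(z)}m(z_i,w_i)L^A$. At an equilibrium $M_i=L_i^M\psi(z_i,y_i^m)$, so $M(z')\ll M(z)$.

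Write $M$ as an integral against the image of $L^Adx$ under $(w_1,w_2)$. This measure has compact support in $\R^2_{++}$ and gives no mass to ties. So the inequality $M(z')\ll M(z)$ survives when we replace the measure by a close mollification, with smooth density $f$. After this replacement,
\[
M_1(z)=\int_0^\infty m(z_1,w)\int_0^{E(z_2,U(z_1,w))}f(w,w')\,dw'\,dw,
\]
and similarly for $M_2$. Write $A_i=A(z_i,v)$ and $B_i=B(z_i,v)$. Differentiating, and substituting $w=E(z_i,v)$, shows that the Jacobian of $M$ is a nonnegative diagonal matrix plus
\[
\int_I\begin{pmatrix}e^{A_1+B_1}&-e^{A_1+B_2}\\-e^{A_2+B_1}&e^{A_2+B_2}\end{pmatrix}
f(E(z_1,v),E(z_2,v))\,E_v(z_1,v)E_v(z_2,v)\,dv .
\]
By Lemma \ref{lem:demand}.$i$ and \eqref{eq:nh}, $A_1-A_2$ and $B_1-B_2$ are monotone in $v$ in the same direction. Chebyshev's integral inequality, applied to $e^{A_1-A_2}$ and $e^{B_1-B_2}$, shows that this matrix has nonnegative determinant.

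So, for $t>0$, the Jacobian of $M^t(z)=M(z)+tz$ has positive principal minors everywhere. By \cite[Theorem 3]{GN}, for such a map $z\le z'$ and $M^t(z')\le M^t(z)$ force $z=z'$. For small $t$ this contradicts $M(z')\ll M(z)$.
\end{proof}

\section{Other Extensions and Formulations}

Labor is immobile throughout this appendix.

\subsection{Heterogeneous Tastes}

Let $\mathcal U$ be a set of regular utility functions. An economy may now have finitely many types of farmers, each with its own density and a utility function in $\mathcal U$. The workers of each city also have a utility function in $\mathcal U$. Admissibility is required for each type.

\begin{proposition}
Every such admissible economy has exactly one equilibrium if and only if {\rm(ML)} holds whenever $m$ and $\psi$ come from any two members of $\mathcal U$, equal or not, and {\rm(P)} holds with the same $\theta$ and $\kappa$ for all members. Otherwise uniqueness fails in a Euclidean economy with at most four cities.
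\end{proposition}

\begin{proof}
Lemmas \ref{lem:box} and \ref{lem:compare} and Proposition \ref{prop:suff} apply after summing over types, with $\gamma$ the infimum over types and incomes. The functions $\Phi,W,\varphi$ depend on the type, but $\lambda$ and $\rho$ do not. The necessity of (ML) is proved as before.

For (P), let $v$ denote a type together with a utility level. Proposition \ref{prop:build} still applies. Give the bump at $x_{jk}$ to the type of $v_k$, use one fixed type for all workers and for the bumps at the cities, and add the constant $L_0$ to every density. So uniqueness implies $\Sigma\in\mathcal C$ for all $3$-cycles and $4$-cycles.

Differentiate at $t=t'=0$ the cycle with prices $(z,z+t,z+t')$ and labels $(v,v',v'')$. This shows that the values of $H_z(z,\cdot)$ lie on an affine line with direction in $\mathcal C$. Do the same with prices $(z,z+t,z',z'+t')$ and labels $(v,v',v,v')$. This shows that $H_z(z,v)-H_z(z,v')$ and $H_z(z',v)-H_z(z',v')$ are linearly dependent. For any two nonconstant functions on a set, some pair of points is separated by both. Hence the direction is the same for all $z$ at which $H_z(z,\cdot)$ is not constant. This is (P) with common $\theta$ and $\kappa$.
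\end{proof}

For example, let $\mathcal U$ consist of two or more CES functions with the same $\alpha\neq0$ and different weights on the goods. Then $\eps^m=1+\alpha\eta^m$, and $\eta^m$ differs across types. So a common $\theta$ exists only if $\alpha>0$, and then $\eps^m,\eps^a>1$. Uniqueness on every geography therefore holds if and only if $\alpha>0$.

\subsection{Manufacturing Trade Costs}

Let $c^m$ be a CES composite of city-specific varieties, with elasticity $\varsigma>1$, prices $q_i$ and finite iceberg costs $T_{ij}\ge1$. Uniqueness is proved in \cite[Appendix D.1]{LS} for Cobb--Douglas $u$. The decoupling used there works for any $u$.

Indeed, when the agricultural market of city $j$ clears, total spending on manufactures there is $q_jy_j^mL_j^M$. So the markets for varieties clear if and only if
\[
q_i^{\varsigma}y_i^mL_i^M=\sum_jT_{ij}^{1-\varsigma}Q_j^{\varsigma-1}q_jy_j^mL_j^M,\qquad Q_j^{1-\varsigma}=\sum_i(T_{ij}q_i)^{1-\varsigma}.
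\]
This Armington system has a positive solution, unique up to scale \cite[Theorem 1]{AAT}. What remains is \eqref{eq:F}, with $z_i=\log(p_i/Q_i)$ and with $y_i^m$ replaced by $q_iy_i^m/Q_i$. Hence (ML) and (P) give a unique normalized equilibrium for all trade costs.

\subsection{Home Consumption for Farmers}

If farmers eat at home and ship only their surplus, \cite[Appendix D.5]{LS} proves uniqueness for CES utility with $0<\alpha<1$. The restriction on $\alpha$ is not needed.

A farmer at $x$ now chooses the city with the largest $z_i-\delta d_i(x)$. The integrand $R$ in \eqref{eq:F} becomes $m(z_i-\delta d_i(x),y^a(x))/\psi(z_i,y_i^m)$. By \eqref{eq:nh} with $\nu=1$, its logarithmic derivative in $z_i$ is
\[
\sigma+(1-\sigma)\big[\pi(z_i)-\pi(z_i-\delta d_i(x))\big]\ge\sigma>0,\qquad\text{where }\pi(t)=\frac1{1+e^{(\sigma-1)t}} .
\]
Suppose that $z,z'$ are equilibria and that $z_j'-z_j$ is maximal and positive. Then city $j$ keeps all its farmers, so $F_j(z')>F_j(z)$, a contradiction. Hence there is at most one equilibrium for every $\alpha<1$.

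\end{document}
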